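\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title[Backscattering at a single frequency]{Recovering a bounded medium with a corner from backscattering at a single frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of an inhomogeneous medium from its backscattering amplitude at one fixed frequency. These data depend on fewer variables than the medium and in general do not determine it. We prove that they do when the medium has a generic corner. In three dimensions, consider the bounded potentials that are constant near a polyhedral corner exposed in a given direction. For almost every shape of the corner, the data determine the corner and the whole potential behind it, which may be an arbitrary bounded function. In the plane the same holds for potentials on an unknown convex polygon that are constant near the vertices, provided that one angle is an irrational multiple of $\pi$. In particular, one known triangle or tetrahedron placed beside a medium makes every bounded medium identifiable.
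\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup}
Fix $n\in\{2,3\}$ and $k>0$. By a \emph{potential} we mean a compactly supported $V\in L^\infty(\R^n)$ with $\Im V\ge0$. In acoustics, $1+V/k^2$ is the refractive index. For $\theta\in\Sp^{n-1}$ let $u$ be the solution of
\[
(\Delta+k^2+V)u=0\quad\text{in }\R^n
\]
for which $u-e^{ik\theta\cdot x}$ satisfies the Sommerfeld radiation condition. The far-field pattern $A_V$ is defined by
\[
u(r\hat x)=e^{ikr\theta\cdot\hat x}+\frac{e^{ikr}}{r^{(n-1)/2}}\big(A_V(\hat x,\theta)+O(1/r)\big),\qquad r\to\infty .
\]
A single device that acts as both transmitter and receiver, as in monostatic radar or sonar, records only $A_V(-\theta,\theta)$. We ask when
\begin{equation}\label{data}
A_V(-\theta,\theta)=A_{V'}(-\theta,\theta)\quad\text{for all $\theta$ in a nonempty open subset of }\Sp^{n-1}
\end{equation}
implies $V=V'$. The wave number $k$ is arbitrary, and it is the same throughout the paper.

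The data depend on $n-1$ variables and the unknown on $n$. In the Born approximation they give the Fourier transform of $V$ on one sphere only. One would therefore hope to recover a shape at best. We show that multiple scattering with a corner defeats this count, and that the entire potential is determined.

\subsection{Connection to existing studies}
Most work on inverse backscattering uses all frequencies. Eskin and Ralston \cite{ER} proved generic local uniqueness, and Stefanov \cite{Ste} proved generic uniqueness. Rakesh and Uhlmann \cite{RU} proved uniqueness for smooth potentials whose difference has controlled angular derivatives. For a recent account of the multi-frequency problem, see \cite{GL}.

Much less is known at one frequency. The closest result is due to Haddar, Kusiak and Sylvester \cite{HKS}. They point out that the data determine neither the medium nor an upper bound for its support. They extract from the data a convex set, possibly empty, that lies in the convex hull of the support. Kress and Rundell \cite{KR} studied such data for obstacles. Hanke, Hyv\"onen and Reusswig \cite{HHR} determined a simply connected insulating cavity from an electrostatic analogue of them. We know of no earlier theorem that recovers a general bounded function in the interior of a medium from \eqref{data}.

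Our starting point is corner scattering, which began with \cite{BPS} and led to the recovery of convex polyhedral shapes from the full far-field pattern of one incident wave \cite{HSV,EH}. Bl{\aa}sten and Liu \cite{BL} showed that such a pattern also gives the values of the potential at the vertices, if the total wave does not vanish there. From this they recovered piecewise constant media with a nested or a known cell structure. We use different data, and we need no structure away from the corners and no condition on the total wave.

\subsection{Extension of the method}
The key idea of \cite{BL} is to test with a complex exponential that concentrates at a vertex. The leading term is the value of the potential times the Laplace transform of the cone. This transform is nontrivial because each edge produces a pole, an argument that \cite{BL} traces to \cite{ABR}. In our problem the exponential comes from continuing the incident direction into the complex domain. The growth rate of the data then locates the vertex, as in Ikehata's enclosure method \cite{Ike}. In three dimensions the poles give the edges, and the leading coefficient gives the value.

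We cannot go on by unique continuation as in \cite{BL}, since \eqref{data} gives only one number for each wave. Instead we expand at the same vertex to all orders. The rest of the medium enters through the Taylor coefficients of a difference of Green's functions at the vertex. Many of these coefficients multiply the same power of the large parameter $\tau$. But solutions have logarithmic terms at a corner, as is familiar from Kondrat'ev's theory \cite{Kon}, so each coefficient comes with a whole power series in $\tau^{-2}\log\tau$. Our main task is to prove that these series are linearly independent. We do so by an arithmetic argument, using an absolute value for which $|e^{i\alpha}|>1$, where $\alpha$ is an angle of the corner. The backscattering data then determine the Green's function outside the medium, and hence the medium.

Section 2 states the results and Section 3 proves them.

\section{Main results}

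\subsection{Geometric setup}
A \emph{cone} is a nonempty open convex polyhedral cone $\cC\subset\R^n$ with vertex $0$ whose closure contains no line. Its \emph{edges} are the unit vectors $w_1,\dots,w_M$ on its extreme rays, listed in positive cyclic order. For $n=3$ these tuples form an open set $\mathcal W_M\subset(\Sp^2)^M$. The phrase ``almost every cone'' refers to the surface measure on each $\mathcal W_M$, $M\geq3$.

\begin{definition}
A potential $V$ \emph{has the corner $(x_c,\cC,c)$ in the direction} $d\in\Sp^{n-1}$ if $c\in\C\setminus\{0\}$, all edges of the cone $\cC$ satisfy $d\cdot w_l<0$, and for some $\delta>0$
\[
V=c\,\chi_{x_c+\cC}\quad\text{in the half-space }\{d\cdot(x-x_c)>-\delta\}.
\]
\end{definition}

Nothing is required in the other half-space. The support need not be convex, connected or polyhedral.

\begin{definition}
A potential is \emph{admissible} if $V=\chi_P\varphi$, where $P$ is a nonempty bounded open convex polygon or polyhedron, $\varphi\in L^\infty$, and near each vertex of $P$ the function $\varphi$ equals a nonzero constant, which may depend on the vertex.
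\end{definition}

Next we describe the cones for which the method works. Let
\[
\cZ=\{\zeta\in\C^n:\zeta\cdot\zeta=0\}.
\]
This variety is irreducible for $n=3$ and is a union of two lines for $n=2$. For a polynomial $H$ put
\[
LH(\zeta)=\int_\cC H(x)e^{\zeta\cdot x}\,dx .
\]
The integral converges when $\Re\zeta\cdot w_l<0$ for all $l$. It is a rational function of $\zeta$, by \eqref{fan} below, and we regard it as a rational function on $\cZ$.

Let $\mathcal H_m$ be the space of harmonic polynomials that are homogeneous of degree $m$. We identify them with their restrictions to the sphere, and write $\Pi_m$ for the orthogonal projection of $L^2(\Sp^{n-1})$ onto $\mathcal H_m$. Define
\begin{equation}\label{N}
N:\mathcal H_m\to\mathcal H_{m+2},\qquad NH=\frac{\Pi_{m+2}(\chi_\cC H)}{2m+n+2}.
\end{equation}
Let $\{H_a\}$ be a basis of the harmonic polynomials, with $H_a$ homogeneous of degree $|a|$.

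\begin{definition}
Let $s\geq0$ be an integer. The cone $\cC$ is \emph{$s$-separating} if zero is the only symmetric complex array $(h_{ab})_{|a|+|b|=s}$ such that
\begin{equation}\label{sep}
\sum_{|a|+|b|=s}h_{ab}\sum_{l=0}^j\binom jl\,(LN^lH_a)\,(LN^{j-l}H_b)\equiv0\quad\text{on $\cZ$, for all }j\ge0 .
\end{equation}
It is \emph{separating} if it is $s$-separating for every $s$.
\end{definition}

This property does not depend on the basis, and it involves neither $k$ nor $V$.

\subsection{Unique recovery results}

\begin{theorem}\label{thmCones}
A planar cone is separating if its angle is an irrational multiple of $\pi$. Almost every cone in $\R^3$ is separating.
\end{theorem}

\begin{theorem}\label{thm3D}
Let $n=3$. Suppose that the potentials $V,V'$ have corners $(x_c,\cC,c)$ and $(x_c',\cC',c')$ in a common direction and satisfy \eqref{data}. Then the two corners coincide. If $\cC$ is separating, then $V=V'$.
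\end{theorem}

\begin{theorem}\label{thmPoly}
Let $n\in\{2,3\}$, and let $V=\chi_P\varphi$ and $V'=\chi_{P'}\varphi'$ be admissible potentials that satisfy \eqref{data}. Then $P=P'$, and $\varphi=\varphi'$ near the vertices. If the cone of $P$ at some vertex is separating, then $V=V'$.
\end{theorem}

\begin{theorem}\label{thmRef}
Let $n\in\{2,3\}$. Let $T$ be a triangle or tetrahedron such that $\chi_T$ has a corner $(x_c,\cC,1)$ in the direction $d$, with $\cC$ separating. Let $V_0,V_0'$ be arbitrary potentials supported in $\{d\cdot(x-x_c)<0\}$. If $V_0+\chi_T$ and $V_0'+\chi_T$ satisfy \eqref{data}, then $V_0=V_0'$.
\end{theorem}

The admissible potentials with a separating vertex are dense among all potentials in the $L^\infty$ norm. Indeed, one can add $\delta\chi_T$ to any potential, with $\delta>0$ small and $T$ a large generic simplex that contains the support.

\begin{remark}
Theorem \ref{thmPoly} fails if the polyhedron is replaced by a ball. Let $V=1$ for $3<|x|<4$ and $V=v_l\in\R$ for $l-1<|x|<l$, $l=1,2,3$, with $V=0$ elsewhere. Then $A_V(-\theta,\theta)$ does not depend on $\theta$. It defines a continuous map $\R^3\to\C$, which cannot be injective.

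We do not decide whether rational angles, or the corner of a cube, give uniqueness in the interior. For those cones our theorems are only guaranteed to give the shape and the corner values. We make no claim about stability.
\end{remark}

\section{Proofs}

Write $\pr fg=\int fg\,dx$, without conjugation, and $e_\rho(x)=e^{\rho\cdot x}$. For compactly supported $f\in L^2$, let $Rf$ be the outgoing solution of $(\Delta+k^2+V)w=-f$. We use the standard facts that $R:L^2(\Omega)\to H^2(\Omega)$ is bounded for every ball $\Omega$, and that $\pr{Rf}g=\pr f{Rg}$; see \cite{CK}. Primed objects belong to $V'$.

Up to a nonzero factor that depends only on $n$ and $k$, the amplitude $A_V(-\theta,\theta)$ equals $\beta(ik\theta)$, where
\begin{equation}\label{beta}
\beta(\rho)=\pr{Ve_\rho}{e_\rho}+\pr{R(Ve_\rho)}{Ve_\rho}.
\end{equation}
The function $\beta$ is entire. The quadric $\{\rho\cdot\rho=-k^2\}$ is a connected complex manifold, and $ik\Sp^{n-1}$ is a totally real submanifold of maximal dimension. Hence \eqref{data} implies $\beta=\beta'$ on the whole quadric. We shall use its points
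\begin{equation}\label{rho}
\rho=\tau\zeta-\frac{k^2\bar\zeta}{2\tau|\zeta|^2},\qquad \zeta\in\cZ\setminus\{0\},\quad\tau\to+\infty .
\end{equation}
Moving the origin to $x_c$ multiplies $\beta$ by $e^{-2\rho\cdot x_c}$.

Suppose that $V$ has a corner in the direction $d$, and that $\Re\zeta$ is close to $d$. Then for some $\eta>0$ and all $\tau\geq1$,
\begin{equation}\label{decay}
|e_\rho(x-x_c)|\le Ce^{-\eta\tau|x-x_c|}\quad\text{on }\supp V\cup(x_c+\cC).
\end{equation}
Such $\zeta$ fill a nonempty open subset of each irreducible component of $\cZ$. So an identity between rational functions that holds for them holds on $\cZ$.

The first lemma carries the argument of \cite{BL} over to backscattering.

\begin{lemma}\label{lemLead}
Suppose that $V,V'$ have corners $(x_c,\cC,c)$ and $(x_c',\cC',c')$ in a common direction $d$ and satisfy \eqref{data}. Then $x_c=x_c'$. If $n=3$, then $\cC=\cC'$. If $\cC=\cC'$, then $c=c'$.
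\end{lemma}

\begin{proof}
For $n=2$ we have $L1=|\det(w_1,w_2)|/((\zeta\cdot w_1)(\zeta\cdot w_2))$. For $n=3$, splitting $\cC$ into simplicial cones gives
\begin{equation}\label{fan}
L1(\zeta)=-\sum_{l=2}^{M-1}\frac{|\det(w_1,w_l,w_{l+1})|}{(\zeta\cdot w_1)(\zeta\cdot w_l)(\zeta\cdot w_{l+1})} .
\end{equation}
In both cases $LH=H(\partial_\zeta)L1$.

Let $n=3$ and $w\in\Sp^2$, and choose $\zeta_0\in\cZ\setminus\{0\}$ with $\zeta_0\cdot w=0$. The real and imaginary parts of $\zeta_0$ span $w^\perp$, so $\zeta_0\cdot w_l\neq0$ unless $w_l=\pm w$. If neither $w$ nor $-w$ is an edge, then $L1$ is bounded near $\zeta_0$. Otherwise label that edge $w_2$. It occurs in exactly one term of \eqref{fan}, so $L1$ is unbounded on $\cZ$ near $\zeta_0$. Thus $L1$ determines the edges up to sign. In both dimensions, $L1$ does not vanish identically on any component of $\cZ$.

Put the origin at $x_c$ for a moment. By \eqref{decay}, $Ve_\rho$ is $O(\tau^{-n})$ in $L^1$ and $O(\tau^{-n/2})$ in $L^2$. Since $H^2\subset L^\infty$, the second term of \eqref{beta} is $O(\tau^{-3n/2})$. Substituting $x=y/\tau$ in the first term, we obtain
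\[
\beta(\rho)=e^{2\rho\cdot x_c}(2\tau)^{-n}\big(c\,L1(\zeta)+o(1)\big).
\]
The same formula holds for $\beta'$. Comparing growth rates gives $\Re\zeta\cdot(x_c-x_c')=0$ for a set of $\Re\zeta$ that is dense near $d$. Hence $x_c=x_c'$, and then $c\,L1=c'L'1$ on $\cZ$. The remaining claims follow, because the condition $d\cdot w_l<0$ fixes the signs of the edges.
\end{proof}

The next two lemmas give a Taylor formula at the corner. In them $r=|x|$ and $\omega=x/r$.

\begin{lemma}\label{lemFormal}
For every $a$ there are functions
\[
U_{a,j}(x)=r^{|a|+2j}\sum_{l=0}^jG_{a,j,l}(\omega)\log^lr,\qquad j\ge0,
\]
with bounded $G_{a,j,l}$, such that $U_{a,0}=H_a$,
\[
\Delta U_{a,j+1}=-(k^2+c\chi_\cC)U_{a,j}\ \text{ in }\R^n,\qquad G_{a,j,j}=\frac{(-c)^j}{j!}N^jH_a .
\]
\end{lemma}

\begin{proof}
Suppose that $U_{a,j}$ is given, and put $m=|a|+2j+2$. The coefficients $G_l=G_{a,j+1,l}$ must satisfy
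\begin{multline*}
\big(\Delta_{\Sp^{n-1}}+m(m+n-2)\big)G_l+(l+1)(2m+n-2)G_{l+1}\\
+(l+1)(l+2)G_{l+2}=-(k^2+c\chi_\cC)G_{a,j,l}
\end{multline*}
for $l=j+1,j,\dots,0$, where coefficients out of range are zero. The operator acting on $G_l$ is self-adjoint with kernel $\mathcal H_m$. We solve in decreasing order of $l$. The $\mathcal H_m$-component of $G_{l+1}$ is free, and we choose it so that the equation for $G_l$ is solvable. This gives $G_l\in H^2(\Sp^{n-1})\subset L^\infty$.

In particular $G_{j+1}\in\mathcal H_m$. Since $G_{a,j,j}\in\mathcal H_{m-2}$, the term with $k^2$ is annihilated by $\Pi_m$, and
\[
(j+1)(2m+n-2)G_{j+1}=-c\,\Pi_m(\chi_\cC G_{a,j,j}).
\]
By \eqref{N} this is the stated formula. Finally $U_{a,j+1}\in H^2_{\rm loc}(\R^n)$, so the equation also holds across the origin.
\end{proof}

\begin{lemma}\label{lemTaylor}
Let $B$ be a ball centred at $0$, and let $\mathcal S\subset L^2(B)$ be the closed subspace of solutions of $(\Delta+k^2+c\chi_\cC)u=0$. There are $g_a\in L^2(B)$ such that for all $u\in\mathcal S$, all integers $J\ge0$ and all $x\in\frac12B$,
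\begin{equation}\label{taylor}
\Big|u(x)-\sum_{|a|+2j\le J}\pr u{g_a}U_{a,j}(x)\Big|\le C_J\|u\|_{L^2(B)}\,r^{J+1/2}.
\end{equation}
If $u\in\mathcal S$ and $\pr u{g_a}=0$ for all $a$, then $u=0$.
\end{lemma}

\begin{proof}
We follow the classical method of Bers \cite{Bers}. All bounds below are proportional to $\|u\|_{L^2(B)}$. The case $J=0$ follows from interior regularity and $H^2\subset C^{1/2}$.

Suppose that the $g_a$ with $|a|\le J$ have been found. Let $v_J$ be the remainder in \eqref{taylor}, and let $v_{-1}=u$. Put
\[
v=v_J-\sum_{|a|+2j=J+1,\ j\ge1}\pr u{g_a}U_{a,j}.
\]
Then $v=O(r^{J+1/2})$ and $\Delta v=-(k^2+c\chi_\cC)v_{J-1}=O(r^{J-1/2})$.

Let $\Phi$ be the fundamental solution of $\Delta$, and let $\Phi_{J+1}(x,y)$ be the Taylor polynomial of degree $J+1$ of $x\mapsto\Phi(x-y)$ at $0$. This polynomial is harmonic in $x$. The function
\[
\int_{\frac12B}\big(\Phi(x-y)-\Phi_{J+1}(x,y)\big)\Delta v(y)\,dy
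\]
is $O(r^{J+3/2})$, as one sees by splitting the integral at $|y|=2|x|$. It differs from $v$ by a bounded harmonic function. Hence $v=H+O(r^{J+3/2})$ for a harmonic polynomial $H$ of degree at most $J+1$. The bound on $v$ forces $H\in\mathcal H_{J+1}$. The coefficients of $H$ in the basis $\{H_a\}$ are bounded linear functionals of $u\in\mathcal S$. Representing them by functions $g_a$ completes the induction.

If all $\pr u{g_a}$ vanish, then $u$ vanishes to infinite order at $0$. So $u=0$ by strong unique continuation for Schr\"odinger operators with bounded potentials \cite{JK}.
\end{proof}

We can now pass from the corner to the whole medium.

\begin{proposition}\label{propMain}
Suppose that $V,V'$ have the same corner $(x_c,\cC,c)$ in a direction $d$, that $\cC$ is separating, and that \eqref{data} holds. Then $V=V'$.
\end{proposition}

\begin{proof}
Let $x_c=0$, and let $B$ be a ball centred at $0$ in which $V=V'=c\chi_\cC$. Define $Df=(Rf-R'f)|_B$ for $f\in L^2(B)$. The operator $D$ is bounded and symmetric, and its range lies in $\mathcal S$. Put
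\[
h_{ab}=\pr{Dg_a}{g_b}=h_{ba}.
\]

\emph{Step 1: an asymptotic identity.} Fix $\zeta\in\cZ$ with $\Re\zeta$ near $d$, take $\rho$ as in \eqref{rho}, and let $f=c\chi_{\cC\cap\frac12B}\,e_\rho$. By \eqref{decay}, the functions $Ve_\rho-f$, $V'e_\rho-f$ and $(V-V')e_\rho^2$ are exponentially small in $\tau$. Since $\beta(\rho)=\beta'(\rho)$, so is $\pr{Df}f$.

Fix $J$ and define
\[
I_a(\tau)=\sum_{j:\,|a|+2j\le J}\pr{U_{a,j}}f,\qquad f_J=\sum_{|a|\le J}I_a(\tau)g_a .
\]
By \eqref{taylor} and \eqref{decay}, $|\pr u{f-f_J}|\le C\tau^{-J}\|u\|_{L^2(B)}$ for all $u\in\mathcal S$. Both $f$ and $f_J$ stay bounded in $L^2(B)$, and
\[
\pr{Df}f-\pr{Df_J}{f_J}=\pr{D(f+f_J)}{f-f_J}.
\]
Therefore
\begin{equation}\label{quad}
\sum_{|a|,|b|\le J}h_{ab}I_a(\tau)I_b(\tau)=O(\tau^{-J}).
\end{equation}

\emph{Step 2: the leading logarithms.} Up to an exponentially small error, the substitution $x=y/\tau$ turns $\pr{U_{a,j}}f$ into
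\[
c\,\tau^{-n-|a|-2j}\sum_{l=0}^j\int_\cC|y|^{|a|+2j}G_{a,j,l}\,\big(\log|y|-\log\tau\big)^l\,e^{\zeta\cdot y}\exp\Big(\frac{-k^2\bar\zeta\cdot y}{2\tau^2|\zeta|^2}\Big)dy .
\]
Expanding the last factor gives a complete asymptotic expansion
\[
I_a(\tau)\sim\tau^{-n-|a|}\sum_{j\ge0}\tau^{-2j}p_{a,j}(\log\tau),
\]
where $p_{a,j}$ is a polynomial of degree at most $j$. If $|a|+2j\le J$, then by Lemma \ref{lemFormal} its coefficient of degree $j$ is $c^{j+1}LN^jH_a(\zeta)/j!$.

Suppose that $h\ne0$, and let $s$ be the least value of $|a|+|b|$ with $h_{ab}\neq0$. Given $j$, choose $J>2n+s+2j$. The coefficient of
\[
\tau^{-2n-s-2j}\log^j\tau
\]
on the left of \eqref{quad} must vanish. A pair with $|a|+|b|>s$ contributes to this power of $\tau$ only with fewer than $j$ logarithms. So the coefficient is $c^{j+2}/j!$ times the left side of \eqref{sep} at $\zeta$. Since $j$ and $\zeta$ were arbitrary, this contradicts the assumption that $\cC$ is separating. Thus all $h_{ab}$ vanish.

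\emph{Step 3: the Green's functions agree.} By Lemma \ref{lemTaylor}, $Dg_a=0$ for every $a$. For any $\psi\in L^2(B)$ we then have $\pr{D\psi}{g_a}=\pr\psi{Dg_a}=0$. Hence $D\psi=0$, by the same lemma.

Let $\Sigma$ be the convex hull of $\supp V\cup\supp V'$. Its complement is connected and meets $B$. The function $(R-R')\psi$ solves the Helmholtz equation in this complement, so it vanishes there. Now let $g\in L^2$ have compact support outside $\Sigma$. By symmetry $(R-R')g=0$ in $B$. By analyticity again,
\begin{equation}\label{green}
Rg=R'g\quad\text{in }\R^n\setminus\Sigma .
\end{equation}

\emph{Step 4: the Cauchy data agree.} Take an open ball $\Omega\supset\Sigma$ and a cutoff $\phi\in C_c^\infty(\Omega)$ equal to $1$ near $\Sigma$. Let $v\in H^1(\Omega)$ solve $(\Delta+k^2+V)v=0$, and put $g=-[\Delta,\phi]v$. Then $\phi v=Rg$. The function $v'=(1-\phi)v+R'g$ solves $(\Delta+k^2+V')v'=0$ in $\Omega$, and it equals $v$ outside $\Sigma$ by \eqref{green}. The roles of $V$ and $V'$ can be exchanged. So the two equations have the same set of Cauchy data on $\partial\Omega$.

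A complex potential in $L^\infty(\Omega)$ is determined by the Cauchy data of all its $H^1$ solutions. For $n=3$ this is due to \cite{SU,NSU}, and for $n=2$ to \cite{Buk} and \cite[Theorem 2.2]{BIY}. Hence $V=V'$.
\end{proof}

It remains to find separating cones. The next lemma says that, for rapidly growing sequences, only the extreme terms of \eqref{sep} matter.

\begin{lemma}\label{lemDom}
Let $\mathbb K$ be a field of characteristic zero with an absolute value $|\cdot|_*$, and let $\Lambda>1$. For $a$ in a finite set, let $m_a$ be integers and let $y_a(j)\in\mathbb K$ satisfy $|y_a(j)|_*\le C\Lambda^{j^2+m_aj}$ for $j\geq0$. Let $h\ne0$ be a symmetric matrix over $\mathbb K$ such that
\begin{equation}\label{conv}
\sum_{a,b}h_{ab}\sum_{l=0}^j\binom jl y_a(l)y_b(j-l)=0\quad\text{for all }j\ge0 .
\end{equation}
Let $m$ be the largest $m_a$ among the nonzero rows of $h$, and put $\xi_a=\sum_bh_{ab}y_b(0)$. Then
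\[
\Lambda^{-j^2-mj}\Big|\sum_{a:\,m_a=m}\xi_ay_a(j)\Big|_*\to0\quad\text{as }j\to\infty .
\]
\end{lemma}

\begin{proof}
If $h_{ab}\neq0$ and $1\le l\le j/2$, then
\[
\Big|\binom jl y_a(l)y_b(j-l)\Big|_*\le Cj^l\Lambda^{j^2+mj-2l(j-l)}\le C\Lambda^{j^2+mj}(j\Lambda^{-j})^l .
\]
The range $j/2\le l\le j-1$ is symmetric. So the terms with $0<l<j$ sum to $o(\Lambda^{j^2+mj})$. The terms with $l=0$ and $l=j$ sum to $2\sum_a\xi_ay_a(j)$. In this sum the indices with $m_a<m$ also contribute $o(\Lambda^{j^2+mj})$.
\end{proof}

For the rest of the paper let $0<\alpha<\pi$, $\lambda=e^{i\alpha}$, $z=x_1+ix_2$ and $W=\{|\arg z|<\alpha/2\}\subset\R^2$. Put
\[
Q_m^\pm=\frac{z^m\pm\bar z^m}{m!},\qquad
\Gamma_q^\pm=q(\lambda-\lambda^{-1})\pm(\lambda^q-\lambda^{-q})=2i(q\sin\alpha\pm\sin q\alpha).
\]
We omit $Q_0^-$ and $\Gamma_1^-$. The other $\Gamma_q^\pm$, $q\geq1$, are nonzero because $|\sin q\alpha|<q\sin\alpha$ for $q\ge2$. For the cone $W$, integration in polar coordinates gives
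\begin{equation}\label{planar}
NQ_m^\pm=\frac{\Gamma_{m+1}^\pm}{8\pi i}\,Q_{m+2}^\pm,\qquad
\int_WQ_m^\pm e^{-z}\,dx=\frac{\Gamma_{m+1}^\pm}{2i}.
\end{equation}

The cones in the next two lemmas are symmetric under $x_2\mapsto-x_2$, and each basis element has a parity $\epsilon_a=\pm1$ under this reflection. The reflection commutes with $N$ and preserves $\cZ$. So if $h$ solves \eqref{sep}, then so does
\[
h^*=(\epsilon_a\epsilon_bh_{ab}).
\]

\begin{lemma}\label{lem2D}
If $\alpha/\pi$ is irrational, then $W$ is separating.
\end{lemma}

\begin{proof}
Use the basis $Q_m^\pm$, indexed by $a=(m,\pm)$. Suppose that $h\ne0$ solves \eqref{sep} for some $s$. Evaluate at $\zeta=-(1,i)$ and use \eqref{planar}. Then both $h$ and $h^*$ solve \eqref{conv} with
\[
y_a(j)=\prod_{l=0}^j\Gamma^\pm_{m+2l+1}.
\]
These conditions on $h$ are linear with coefficients in $\mathbb K=\Q(\lambda)$. So we may assume that $h$ has entries in $\mathbb K$.

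There is an absolute value on $\mathbb K$ with $\Lambda:=|\lambda|_*>1$. If $\lambda$ is transcendental, take $|f|_*=2^{\deg f}$, where $\deg$ is the degree of the numerator minus that of the denominator. If $\lambda$ is algebraic but not an algebraic integer, take a suitable $p$-adic absolute value. If $\lambda$ is an algebraic integer, then it is not a root of unity, so by Kronecker's theorem it has a conjugate of modulus greater than $1$. In that case use the corresponding embedding into $\C$.

In this absolute value, $\Gamma_q^\pm=\pm\lambda^q(1+O(q\Lambda^{-q}))$. No factor vanishes, so in the completion of $\mathbb K$
\[
y_a(j)=(\pm1)^j\lambda^{j^2+(m+2)j}\big(K_a+o(1)\big),\qquad K_a\ne0 .
\]
Apply Lemma \ref{lemDom} with $m_a=|a|+2$. Let $m$ now denote the largest degree of a nonzero row. Such a row has at most two nonzero entries, in the columns $(s-m,+)$ and $(s-m,-)$. Since $y_b(0)\neq0$, the corresponding $\xi_a$ cannot vanish for both $h$ and $h^*$. Replacing $h$ by $h^*$ if necessary, we have $(\xi_{m,+},\xi_{m,-})\ne(0,0)$. But the lemma gives
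\[
\xi_{m,+}K_{m,+}+(-1)^j\xi_{m,-}K_{m,-}\to0,
\]
where the second term is absent if $m=0$. This is a contradiction.
\end{proof}

In three dimensions we let a trihedral cone open up towards the wedge $W\times\R$. At the same time $\zeta$ approaches the pole of \eqref{fan} that belongs to the edge of the wedge.

\begin{lemma}\label{lem3D}
Let $\lambda$ be transcendental and let $s\ge0$. For all small $\varepsilon>0$ the cone
\[
\cC_\varepsilon=\{(x',x_3)\in W\times\R:\ x_1+\varepsilon x_3>0\}
\]
is $s$-separating.
\end{lemma}

\begin{proof}
\emph{Step 1: a basis.} Let $Y_{p,m}$ be the orthogonal polynomial of degree $p$ for the weight $(1-t^2)^m$ on $(-1,1)$, normalized by $Y_{p,m}(1)=1$. It has the parity of $p$. For $a=(p,m,\pm)$, the solid harmonics
\[
E_a(x)=Q_m^\pm(x')\,|x|^p\,Y_{p,m}(x_3/|x|),\qquad |a|=p+m,
\]
form an orthogonal basis. We use the basis $H_a=\varepsilon^{-m}E_a$. As $\varepsilon\to0$, the polynomial $H_a(\varepsilon y',y_3)$ converges to $\widehat H_a=y_3^p\,Q_m^\pm(y')$.

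\emph{Step 2: the limit of $N$.} Write $N=N_1-N_2$. Here $N_1$ is defined by \eqref{N} with $W\times\R$ in place of the cone, and $N_2$ with $(W\times\R)\setminus\cC_\varepsilon$.

Let $a'=(p',m',\pm')$ have degree $|a|+2$. The integral of $E_a\overline{E_{a'}}$ over $(W\times\R)\cap\Sp^2$ is a product of two factors. One is a planar angular integral, which vanishes if the signs differ. The other is
\[
I=\int_{-1}^1(1-t^2)^{(m+m')/2}\,Y_{p,m}Y_{p',m'}\,dt .
\]
If $m'-m$ is odd, then so is $p'-p$, and $I=0$. If $m-m'\geq0$ is even, then $(1-t^2)^{(m-m')/2}Y_{p,m}$ has degree $p'-2$, and again $I=0$.

If $m'=m+2$, then $p'=p$, and $Y_{p,m}-Y_{p,m+2}$ is $1-t^2$ times a polynomial of degree less than $p$. Hence
\[
I=\int_{-1}^1(1-t^2)^{m+1}Y_{p,m+2}^2\,dt=\frac{2|a|+5}{2m+4}\int_{-1}^1(1-t^2)^{m+2}Y_{p,m+2}^2\,dt .
\]
The last equality is the quotient of the two normalization integrals for associated Legendre functions \cite[\S14.17]{DLMF}. The factor in front turns the denominator $2|a|+5$ of \eqref{N} into the planar one, $2m+4$. So by \eqref{planar}, $N_1E_a$ is $(8\pi i)^{-1}\Gamma_{m+1}^\pm E_{p,m+2,\pm}$ plus terms with $m'\ge m+4$. In the basis $\{H_a\}$ each coefficient is multiplied by $\varepsilon^{m'-m}$.

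The set that defines $N_2$ meets $\Sp^2$ within distance $O(\varepsilon)$ of $(0,0,-1)$. In the coordinate $y'=x'/\varepsilon$ this patch converges to the triangle $T_\alpha=W\cap\{y_1<1\}$. The integral of $E_a\overline{E_{a'}}$ over the patch is $O(\varepsilon^{2+m+m'})$. So the entries of $N_2$ in the basis $\{H_a\}$ are $O(\varepsilon^{2+2m'})$. For $m'=0$ the integral is
\[
\varepsilon^{2+m}\Big(2(-1)^m\int_{T_\alpha}Q_m^\pm\,dy'+o(1)\Big),
\]
and $\|E_{a'}\|^2_{L^2(\Sp^2)}=16\pi/(2|a|+5)$. Altogether, the matrix of $8\pi i\,\varepsilon^{-2}N$ converges to that of the operator
\begin{equation}\label{Nhat}
\widehat N\widehat H_{p,m,\pm}=\Gamma_{m+1}^\pm\widehat H_{p,m+2,\pm}+\nu_m^\pm\widehat H_{p+m+2,0,+},
\qquad \nu_m^\pm=-i(-1)^m\!\int_{T_\alpha}\!Q_m^\pm\,dy' .
\end{equation}
Each $\nu_m^\pm$ is a polynomial over $\Q(i)$ in
\[
\kappa=i\tan\frac\alpha2=\frac{\lambda-1}{\lambda+1}.
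\]

\emph{Step 3: the limit of $L$.} For $0<\sigma<1$ put
\[
\zeta_\varepsilon=-\varepsilon^{-1}\big(1,\ i\sqrt{1+\varepsilon^2\sigma^2},\ \varepsilon\sigma\big)\in\cZ .
\]
The substitution $x=(\varepsilon y',y_3)$ takes $\cC_\varepsilon$ to $\cC_1$. There $\Re\zeta_\varepsilon\cdot x=-y_1-\sigma y_3$, which is negative on $\overline{\cC_1}\setminus\{0\}$. By dominated convergence,
\begin{equation}\label{Lhat}
\varepsilon^{-2}LH_a(\zeta_\varepsilon)\to\widehat L\widehat H_a:=(-\partial_\sigma)^p\,\frac{F_m^\pm(\sigma)}\sigma,
\end{equation}
where $F_m^\pm(\sigma)=\int_WQ_m^\pm e^{-z+\sigma x_1}dx$. Integrating along the generators $(1,\pm\tan\frac\alpha2)$ of $W$, we find
\begin{equation}\label{F}
F_m^\pm(\sigma)=-2i\kappa\sum_{l=0}^m\frac{(1+\kappa)^l(1-\kappa)^{m-l}\pm(1-\kappa)^l(1+\kappa)^{m-l}}{(1+\kappa-\sigma)^{l+1}(1-\kappa-\sigma)^{m-l+1}} .
\end{equation}

\emph{Step 4: the limit equations.} Suppose that the lemma fails along a sequence $\varepsilon\to0$. Normalize the corresponding solutions of \eqref{sep} in the basis $\{H_a\}$ and pass to a convergent subsequence. We obtain $h\neq0$, supported on $|a|+|b|=s$, such that $h$ and $h^*$ solve \eqref{conv} identically in $\sigma$, with
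\[
y_a(j)=\widehat L\widehat N^j\widehat H_a\in\mathbb K:=\Q(i,\lambda,\sigma).
\]
Here $\sigma$ is regarded as an indeterminate. These conditions on $h$ form a linear system over $\Q(i,\lambda)$, so we may take $h$ with entries in that field. Since $\lambda$ is transcendental, $|f|_*=2^{\deg_\lambda f}$ is an absolute value on $\mathbb K$. Elements of $\mathbb K$ have Laurent expansions at $\lambda=\infty$, and $\partial_\sigma$ acts on these term by term.

At $\lambda=\infty$ we have $\kappa=1$. Thus $\nu_m^\pm$, $F_m^\pm$ and $\widehat L\widehat H_a$ all have degree at most $0$. By \eqref{F}, the value of $F_m^\pm/\sigma$ at $\lambda=\infty$ is
\[
\Psi_m^\pm(\sigma)=\frac{2i}{\sigma^2(2-\sigma)}\Big[\Big(\frac2{2-\sigma}\Big)^m\pm\Big(\frac{-2}\sigma\Big)^m\Big].
\]
Expand $\widehat N^j\widehat H_{p,m,\pm}$ by \eqref{Nhat}. The term that contains no factor $\nu$ has the coefficient $\prod_{l<j}\Gamma^\pm_{m+2l+1}$, of degree $j^2+mj$. Every other term has at most $j-1$ factors $\Gamma$, whose successive degrees are at most $m+1,m+3,\dots$. Its degree is therefore smaller. So for $j\ge1$,
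\begin{equation}\label{lead}
y_a(j)=K_m(\pm1)^j\lambda^{j^2+mj}\,(-\partial_\sigma)^p\Psi^\pm_{m+2j}+\text{lower powers of }\lambda,
\end{equation}
where $K_0=2$ and $K_m=1$ for $m\geq1$. Hence Lemma \ref{lemDom} applies with $\Lambda=2$ and $m_{(p,m,\pm)}=m$.

\emph{Step 5: the contradiction.} From now on let $m$ be the maximal weight of Lemma \ref{lemDom}, and let $a$ be a nonzero row of that weight. Then $\xi_a=\sum_bh_{ab}\widehat L\widehat H_b$, where $b=(p',m',\pm)$ and $p'+m'=s-|a|$. By \eqref{planar}, $F_{m'}^\pm(0)\ne0$. So by \eqref{Lhat}, $\widehat L\widehat H_b$ has a pole of exact order $p'+1$ at $\sigma=0$. For each fixed sign these functions are therefore linearly independent. It follows that $\xi_a$ cannot vanish for both $h$ and $h^*$, and we may assume $\xi_a\ne0$.

Let $e$ be the largest degree in $\lambda$ among the $\xi_{p,m,\pm}$, and let $\gamma_{p,\pm}(\sigma)$ be their coefficients of $\lambda^e$. These rational functions are not all zero. By Lemma \ref{lemDom}, for large $j$ the sum $\sum_{m_a=m}\xi_ay_a(j)$ has degree less than $e+j^2+mj$. By \eqref{lead}, this means that
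\begin{equation}\label{last}
\sum_{p,\pm}\gamma_{p,\pm}(\sigma)\,(\pm1)^j(-\partial_\sigma)^p\Psi_{m+2j}^\pm(\sigma)=0\quad\text{for all large }j .
\end{equation}
Fix a number $\sigma\in(0,1)$ that is neither a zero nor a pole of any nonzero $\gamma_{p,\pm}$. Since $2/\sigma>2/(2-\sigma)$, as $\mu\to\infty$ we have, in the ordinary absolute value,
\[
(-\partial_\sigma)^p\Psi_\mu^\pm(\sigma)=\pm\frac{2i}{\sigma^2(2-\sigma)}\Big(\frac\mu\sigma\Big)^p\Big(\frac{-2}\sigma\Big)^\mu\big(1+O(1/\mu)\big).
\]
Take the largest $p$ with $(\gamma_{p,+},\gamma_{p,-})\ne(0,0)$. Then \eqref{last} gives
\[
\gamma_{p,+}(\sigma)-(-1)^j\gamma_{p,-}(\sigma)\to0\quad\text{as }j\to\infty,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCones}]
Being separating is invariant under rotations, so the planar statement is Lemma \ref{lem2D}.

Let $n=3$, and fix $s\geq0$ and $M\ge3$. By Lemma \ref{lem3D} there is an $s$-separating cone with three edges. The arrays $h$ form a finite-dimensional space. So we can choose finitely many pairs $(j,\zeta)$, with each $\zeta\in\cZ$ in the domain of convergence of $L$, for which the equations \eqref{sep} form a square system with nonzero determinant. Keep these pairs and the basis fixed. The determinant stays nonzero under small perturbations of the cone. Cutting off a thin sliver along an edge, $M-3$ times, gives a point of $\mathcal W_M$ at which it is nonzero.

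The entries of $N$ are real-analytic on $\mathcal W_M$. Indeed, let $Q$ be a homogeneous polynomial of degree $q$. Its integral over the spherical triangle with vertices $w_1,w_l,w_{l+1}$ equals
\[
|\det(w_1,w_l,w_{l+1})|\int_{t_1,t_2>0,\ t_1+t_2<1}Q(x_t)\,|x_t|^{-q-3}\,dt,
\]
where $x_t=(1-t_1-t_2)w_1+t_1w_l+t_2w_{l+1}$. Neither $x_t$ nor this $3\times3$ determinant vanishes on $\mathcal W_M$.

Multiply the determinant of the square system by a high power of the product of all $\zeta\cdot w_l$, taken over the chosen $\zeta$ and all edges. By \eqref{fan}, the result is a real-analytic function on $\mathcal W_M$. It is not identically zero, and the cone is $s$-separating wherever it does not vanish. The set $\mathcal W_M$ is connected: after a rotation, each of its points is the cone over a positively oriented convex $M$-gon in the plane $x_3=1$, and such polygons form a connected family. So the zero set has measure zero. Taking the union over $s$ finishes the proof.
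\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3D}]
The corners coincide by Lemma \ref{lemLead}. If $\cC$ is separating, then Proposition \ref{propMain} gives $V=V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPoly}]
For $d$ in an open dense subset of $\Sp^{n-1}$, the function $d\cdot x$ attains its maximum over each of $\overline P$ and $\overline{P'}$ at a single vertex. Then $V$ and $V'$ both have a corner in the direction $d$, and the two vertices coincide by Lemma \ref{lemLead}. Every vertex of $P$ or $P'$ arises from such a $d$. Hence $P=P'$. The cones at each vertex now agree, so the same lemma shows that the constants agree. If one of the cones is separating, Proposition \ref{propMain} gives $V=V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRef}]
The supports of $V_0$ and $V_0'$ are compact, so they lie in $\{d\cdot(x-x_c)\le-\delta\}$ for some $\delta>0$. Hence $V_0+\chi_T$ and $V_0'+\chi_T$ both have the corner $(x_c,\cC,1)$ in the direction $d$. Proposition \ref{propMain} shows that they are equal.
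\end{proof}

\end{document}
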